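\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oct}{\mathbb O'}
\newcommand{\G}{\mathsf G_2'}
\newcommand{\g}{\mathfrak g}
\newcommand{\quadric}{\hat{\mathbb S}^{2,4}}
\newcommand{\Ein}{\mathsf{Ein}^{2,3}}
\newcommand{\Ann}{\mathsf{Ann}}
\newcommand{\spann}{\mathsf{span}}
\newcommand{\diag}{\mathsf{diag}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Polygon Theorem for\\
Polynomial Almost-Complex Curves in $\quadric$}
\author{Claude}
\date{Autonomous unpublished manuscript}

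\begin{document}
\maketitle

\begin{abstract}
Evans proved that the almost-complex curve $\nu_q:\C\to\quadric$ of a polynomial
sextic differential $q$ is bounded at infinity by an annihilator polygon in $\Ein$
with $\deg q+6$ vertices. We give a short, self-contained proof. After rescaling, six
columns of the Toda frame of $\nu_q$ converge on closed sectors of opening $\pi$.
Their limits are the vertices, and the annihilator property follows by passing to
the limit in the multiplication table of the frame. The argument needs no sharp
error estimates, Stokes matrices or computer calculation. It also shows that the
polygon contains every accumulation point of the curve at infinity. A brief proof
of existence and uniqueness for the underlying $\g_2$ affine Toda equations is
included.
\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial sextic differential $q$ on the plane determines an almost-complex
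curve $\nu_q$ in the pseudosphere $\quadric$. The main theorem of Evans's paper
\cite{Eva22} identifies the boundary of this curve at infinity. It is a polygon
with $\deg q+6$ vertices, and neighboring vertices are tied together by the
split-octonion cross product. We reprove this theorem from the equations that
define $\nu_q$. Only definitions are taken from \cite{Eva22}.

The idea is as follows. Near infinity we write $\nu_q$ as a sum of six terms
$e^{\ell_k}g_k$. The functions $\ell_k$ are linear in a natural coordinate for $q$.
The vectors $g_k$ are rescaled columns of a moving frame in the split group $\G$,
so they obey the same dot and cross product relations at every point. Gronwall's
inequality shows that $g_k$ converges on a closed sector of opening $\pi$.
Successive sectors differ by a rotation through $\pi/3$, so any four consecutive
ones share a ray. Along that ray the relations pass to the limit, and they force
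the limits to form an annihilator polygon.

\subsection{Background}

Let $V=\mathsf{Im}\,\Oct$ be the space of imaginary split octonions. It has a dot
product of signature $(3,4)$ and a cross product $\times$, both preserved by $\G$.
The quadric $\quadric=\{x\cdot x=1\}$ has the almost-complex structure
$J_x(y)=x\times y$. Its image in $\mathbb PV$ is bounded by the space $\Ein$ of
null lines. The \emph{annihilator} of a null vector $v\ne0$, or of the line $[v]$,
is $\Ann(v)=\{y\in V: v\times y=0\}$; see \cite{BH14}.

Baraglia \cite{Bar10} showed that a holomorphic sextic differential, together with
a real solution of the $\g_2$ affine Toda equations, produces an almost-complex
curve in $\quadric$. We recall this construction in Section \ref{sec:frame}. The
geometry of these curves is developed further in \cite{CT23,Nie22}.

\subsection{Main Results}

Throughout, $q=q(z)\,dz^6$ is a nonzero polynomial differential of degree $n\ge0$,
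and $N=n+6$. The three theorems below carry the same letters as in \cite{Eva22}.
The first one makes $\nu_q$ well defined up to $\G$.

\medskip\noindent
\textbf{Theorem A}: The $\g_2$ affine Toda equations \eqref{Toda} for $q$ have
exactly one real solution on $\C$, and this solution is complete.
\medskip

A \emph{$q$-ray} is a Euclidean half-line in a coordinate where $q$ is constant.
In other words, it is an infinite geodesic ray of the flat metric
$|q|^{1/3}|dz|^2$ that misses the zeros of $q$. The \emph{asymptotic boundary}
$\partial_\infty\nu_q\subset\mathbb PV$ is the set of limits of $[\nu_q]$ along
$q$-rays. An \emph{annihilator polygon} with $N$ vertices is a cyclic sequence
$(p_k)_{k\in\Z/N}$ in $\Ein$, with a projective segment in $\Ein$ joining each
$p_k$ to $p_{k+1}\neq p_k$, such that
$$\Ann(p_k)=\spann_\R\langle p_{k-1},p_k,p_{k+1}\rangle\quad\text{for all }k.$$
The main theorem is the following.

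\medskip\noindent
\textbf{Theorem B}: The map $[\nu_q]$ converges along every $q$-ray, and
$\partial_\infty\nu_q$ is an annihilator polygon with $\deg q+6$ vertices.
Moreover, every accumulation point of $[\nu_q(z)]$ as $z\to\infty$ lies on this
polygon.
\medskip

The last sentence is a small addition to Evans's statement, which concerns limits
along rays.

Two further structures on $\Ein$ appear in \cite{Eva22}. The first is a discrete
metric $d_3$. For distinct null lines, $d_3([x],[y])$ is $1$ if $x\times y=0$, is
$2$ if $x\times y\ne0$ and $x\cdot y=0$, and is $3$ if $x\cdot y\ne0$. The second
is the $(2,3,5)$ distribution $\mathscr D_{[x]}=T_{[x]}\mathbb P\Ann(x)$.

\medskip\noindent
\textbf{Theorem B$'$}: The vertices of $\partial_\infty\nu_q$ satisfy
$d_3(p_k,p_{k+j})=j$ for $0\le j\le3$, and its edges are tangent to $\mathscr D$.

\subsection{Related Work}

Polygons were attached to polynomial differentials in \cite{HTTW95} for harmonic
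maps to the hyperbolic plane, in \cite{DW15} for affine spheres, and in
\cite{Tam17,TW20} for maximal surfaces. See also \cite{Mor24} for maximal surfaces
with polygonal boundary in higher codimension.

The only earlier proof of Theorem B that we know is Evans's, which follows the
method of Dumas and Wolf \cite{DW15}. It establishes sharp decay rates, of the form
$e^{-ct}/\sqrt t$, for two combinations of the unknowns. It then compares the whole
frame with the frame for constant $q$, in each of a family of half-planes. The
comparison converges in open sectors of opening $\pi/6$, and its limit jumps
between sectors by unipotent matrices. These are found by a Gaussian estimate and
computer-assisted matrix products. A further analysis along the unstable rays gives
the edges.

We keep from \cite{DW15,Eva22} the use of a natural coordinate and of the
eigenbasis of the constant model. The difference is that we follow one column of
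the frame at a time. A single column has no jump on the sector where we need it, so
the unipotent matrices and the unstable rays never arise. One non-sharp decay
estimate is then enough, and one polar chart replaces the half-planes.

Attaching one distinguished solution of a linear system to each sector is an old
idea. It appears as the subdominant solutions of Sibuya \cite{Sib75}, as the small
solutions that give the cusps of minimal surfaces in anti-de Sitter space
\cite{AM09}, and in Neitzke's description of the Dumas--Wolf polygon
\cite[\S2]{Nei17}. Our limit vectors are modeled on these, although we use no
result about them. In a similar spirit, Collier and Li \cite{CL14}, following
Loftin, treat the top growth rate of parallel transport for cyclic Higgs bundles by
elementary means.

Evans proves Theorem A with sub- and super-solutions and the Cheng--Yau and
Omori--Yau principles, and obtains uniqueness among complete solutions. Li and
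Mochizuki \cite{LM22} have general existence and uniqueness theorems for wild Higgs
bundles that assume no completeness, so we claim no novelty in dropping that
hypothesis. Our proof combines two classical tools: the barrier of Keller and
Osserman \cite{Kel57,Oss57}, and convex minimization as used for vortices in
\cite{JT80}.

\subsection{Outline}

Section \ref{sec:background} defines $\nu_q$. Section \ref{sec:error} proves the
decay estimate and Theorem A. Section \ref{sec:transport} proves the convergence of
the columns of the frame, and Section \ref{sec:polygon} deduces Theorems B and
B$'$. Beyond Baraglia's construction, we use only textbook facts.

\section{Background Material}\label{sec:background}

This section fixes the algebraic conventions and defines the curve. We write
$i=\sqrt{-1}$ and $\Delta=4\partial_z\partial_{\bar z}$.

\subsection{$\Oct$ and Annihilators}

The complex Lie algebra $\g_2$ consists of the derivations of $(V^\C,\times)$.
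These are skew for the dot product, and the real ones form the Lie algebra $\g_2'$
of $\G$. We use Baraglia's basis $(e_3,e_2,\dots,e_{-3})$ of $V^\C$, in which
$$\overline{e_j}=e_{-j},\qquad e_j\cdot e_k=(-1)^j\delta_{j,-k}.$$
Up to permutation, the nonzero components of the alternating form
$\Omega(x,y,y')=(x\times y)\cdot y'$ are
$$\Omega_{0,1,-1}=i,\qquad \Omega_{0,2,-2}=\Omega_{0,3,-3}=-i,\qquad
\Omega_{1,2,-3}=\Omega_{-1,-2,3}=\sqrt2 .$$
In particular, the map $R_\tau:e_j\mapsto e^{ij\tau}e_j$ lies in $\G$ for each
$\tau\in\R$.

We need one standard fact about annihilators.

\begin{lemma}[Size of an Annihilator]\label{lem:ann}
If $v\neq0$ is null, then $\Ann(v)$ is totally isotropic. Hence
$\dim\Ann(v)\le3$.
\end{lemma}

\begin{proof}
Let $v\times y=0$, and recall the identity
$x\times(x\times y)=(x\cdot y)x-(x\cdot x)y$. It gives
$0=v\times(v\times y)=(v\cdot y)v$, and then $0=y\times(y\times v)=-(y\cdot y)v$.
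So $y$ is null. The dimension bound holds because the signature is $(3,4)$.
\end{proof}

\subsection{The Toda Frame \& the Curve $\nu$}\label{sec:frame}

For a smooth $\R^2$-valued function $u=(u_1,u_2)$, put
$$a_1=2|q|^2e^{-2u_1},\qquad a_2=5e^{u_1-3u_2},\qquad a_3=6e^{2u_2}.$$
In the normalization of \cite{Eva22}, the $\g_2$ \emph{affine Toda equations} are
\begin{equation}\label{Toda}
\Delta u_1=2(a_2-a_1),\qquad \Delta u_2=2(a_3-a_2).
\end{equation}
A solution is \emph{complete} if the three metrics $a_j|dz|^2$ are complete at
infinity. In the basis $(e_3,\dots,e_{-3})$, define
$$\log H=\diag(-u_1-u_2,\;u_2-u_1,\;-2u_2,\;0,\;2u_2,\;u_1-u_2,\;u_1+u_2),$$
$$\Phi=\begin{pmatrix}
0&&&&&qe^{-u_1}&\\
\sqrt{a_3/2}&0&&&&&qe^{-u_1}\\
&\sqrt{a_2}&0&&&&\\
&&-i\sqrt{a_3}&0&&&\\
&&&-i\sqrt{a_3}&0&&\\
&&&&\sqrt{a_2}&0&\\
&&&&&\sqrt{a_3/2}&0
\end{pmatrix}.$$
Both lie in $\g_2$. Here $H$ is the harmonic metric of the cyclic Higgs bundle of
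$q$, and $\Phi=H^{1/2}\varphi H^{-1/2}$ is its Higgs field $\varphi$ written in a
unitary frame. Define $\overline\Phi$ by $\overline\Phi\,\bar x=\overline{\Phi x}$;
its matrix is the conjugate transpose of that of $\Phi$. Equations \eqref{Toda}
express the flatness of the $\g_2'$-valued form
\begin{equation}\label{connection}
\mathcal A=\tfrac12(\partial-\bar\partial)\log H+\Phi\,dz+\overline\Phi\,d\bar z .
\end{equation}

\begin{definition}[{\cite[\S3.6]{Bar10}, \cite[\S\S3.1, 3.3]{Eva22}}]
A \textbf{Toda frame} of a solution $u$ is a map $\mathcal F:\C\to\G$ with
$\mathcal F^{-1}d\mathcal F=\mathcal A$. The associated \textbf{almost-complex
curve} is $\nu=\nu_q=\mathcal Fe_0$.
\end{definition}

The construction is covariant under a holomorphic change of coordinate $w=w(z)$.
Put $w'=dw/dz$ and $F=\mathcal FR_{\arg w'}$. Then $\nu=Fe_0$, and substitution
shows that $F^{-1}dF$ is given by \eqref{connection} in the coordinate $w$, after
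the replacements
\begin{equation}\label{covariance}
u\mapsto u-(5,1)\log|w'|,\qquad q\mapsto q/(w')^6,\qquad a_j\mapsto a_j/|w'|^2 .
\end{equation}

\section{The Error Term \& the Complete Solution}\label{sec:error}

In this section we show that every solution of \eqref{Toda} approaches an explicit
flat solution exponentially fast. We then prove Theorem A.

\subsection{A Natural Coordinate at Infinity}

Set $Q(z)=-3840\sqrt3\,q(z)$. The constant is chosen so that, for every $u$,
$$a_1a_2^2a_3^3=10800\,|q|^2=4^{-6}|Q|^2 .$$
Away from the zeros of $q$ there is therefore a unique function $u^0$ with
$a_1=a_2=a_3=\frac14|Q|^{1/3}$. Its components are affine in $\log|q|$, hence
harmonic, so $u^0$ solves \eqref{Toda}. We call it the \emph{flat solution}.

Let $X$ be the universal cover of the exterior of a large disc. On $X$ put
$\zeta=bz^{N/6}$, with $b\in\C^*$ chosen so that $d\zeta^6$ is the leading term of
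$Q\,dz^6$. Writing $\zeta=re^{i\theta}$ gives global coordinates
$(r,\theta)\in[r_0,\infty)\times\R$ on $X$. With $\theta_k=k\pi/3$, the deck group
is generated by $\theta\mapsto\theta+\theta_N$.

The ratio $Q\,dz^6/d\zeta^6$ is a function of $z$ that tends to $1$ at infinity.
Taking its principal sixth root and integrating gives a holomorphic function $w$ on
$X$ with
\begin{equation}\label{w}
dw^6=Q\,dz^6,\qquad dw/d\zeta\to1\ \text{ as }r\to\infty,
\text{ uniformly in }\theta\in\R .
\end{equation}
From now on, $o(\cdot)$ and $O(\cdot)$ refer to $r\to\infty$ and are uniform for
$\theta$ in bounded intervals. One-forms on $X$ are measured in the metric
$|d\zeta|^2$, whose Laplacian is $\Delta_\zeta$. Integrating \eqref{w} radially
gives $w=\zeta+o(r)$.

\subsection{Decay of the Error Term}

Give $\R^2$ the inner product with $\|\eta\|^2=\eta_1^2+3\eta_2^2$. Write
$u=\hat u+\eta$ for a smooth reference function $\hat u$, and let $\hat a_j$ be the
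densities of $\hat u$. Then $a_j=\hat a_je^{\alpha_j}$, where
$$\alpha_1=-2\eta_1,\qquad\alpha_2=\eta_1-3\eta_2,\qquad\alpha_3=2\eta_2 .$$
These linear forms satisfy
\begin{equation}\label{roots}
\alpha_1^2+3\alpha_3^2=4\|\eta\|^2,\qquad \max_j\alpha_j\ge\epsilon\|\eta\|
\end{equation}
for some $\epsilon>0$. Indeed, $\alpha_1+2\alpha_2+3\alpha_3=0$, so the maximum is
positive on the unit circle. Let
$W=\sum_{j=1}^3 j\,\hat a_j(e^{\alpha_j}-1-\alpha_j)$, with gradient
$\grad W=(\partial_{\eta_1}W,\frac13\partial_{\eta_2}W)$. Then \eqref{Toda} reads
\begin{equation}\label{error}
\Delta\eta=\grad W+f,\qquad
f=2(\hat a_2-\hat a_1,\ \hat a_3-\hat a_2)-\Delta\hat u .
\end{equation}
Where both $u$ and $\hat u$ solve \eqref{Toda}, we have $f=0$ and so
\begin{equation}\label{key}
\langle\eta,\Delta\eta\rangle=\sum_{j=1}^3 j\,\hat a_j\,\alpha_j(e^{\alpha_j}-1).
\end{equation}
Every term of this sum, and of $W$, is nonnegative.

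\begin{lemma}[Decay]\label{lem:decay}
Let $u$ be any solution of \eqref{Toda} on $\C$, and let $\eta=u-u^0$. Then $\eta$
and $d\eta$ are $O(e^{-\delta r})$, where $\delta=9/10$.
\end{lemma}

The proof works for every $\delta\in(0,1)$. Later we need only $\delta>\sqrt3/2$.

\begin{proof}
Let $\phi=\|\eta\|$. Where $\phi>0$, the Cauchy--Schwarz inequality gives
$\phi\Delta\phi\ge\langle\eta,\Delta\eta\rangle$. So \eqref{key} yields
\begin{equation}\label{kato}
\phi\,\Delta\phi\ \ge\ \tfrac14|Q|^{1/3}\sum_{j=1}^3 j\,\alpha_j(e^{\alpha_j}-1).
\end{equation}

\emph{Step 1: $\phi\to0$.} Keep only the term with the largest $\alpha_j$, and use
\eqref{roots} and $t(e^t-1)\ge t^3/2$ for $t\ge0$. Since $|Q|$ is bounded away from
zero near infinity, we obtain $\Delta\phi\ge\kappa\phi^2$ there, for some
$\kappa>0$, wherever $\phi>0$. Take $|z_0|$ large and $R=|z_0|/2$. On the disc
$|z-z_0|<R$, the function
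$$\psi=\frac{24R^2}{\kappa\,(R^2-|z-z_0|^2)^2}$$
satisfies $\Delta\psi\le\kappa\psi^2$ and blows up at the boundary. At a positive
maximum of $\phi-\psi$ we would have
$0\ge\Delta(\phi-\psi)\ge\kappa(\phi^2-\psi^2)>0$. Hence
$\phi(z_0)\le\psi(z_0)=24/(\kappa R^2)$, which tends to $0$.

\emph{Step 2: the rate.} By Step 1 and \eqref{roots}, the sum in \eqref{kato} is
$(1+o(1))\sum j\alpha_j^2\ge(4-o(1))\phi^2$. Also
$|Q|^{1/3}|dz|^2=(1+o(1))|d\zeta|^2$. So there is $r_1$ such that
$\Delta_\zeta\phi\ge\delta^2\phi$ wherever $r\ge r_1$ and $\phi>0$. On the other
hand,
$$\Delta_\zeta e^{-\delta r}=(\delta^2-\delta/r)e^{-\delta r}\le\delta^2e^{-\delta r}.$$
Choose $C>0$ with $\phi\le Ce^{-\delta r}$ on the circle $r=r_1$ of the $z$-plane.
Outside this circle, $\phi-Ce^{-\delta r}$ has no positive local maximum and tends
to $0$ at infinity. Hence $\phi\le Ce^{-\delta r}$ there.

Finally, \eqref{error} gives $\Delta_\zeta\eta=O(\|\eta\|)$. At the center of a unit
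$\zeta$-disc, $|d\eta|$ is at most a constant times
$\sup\|\eta\|+\sup\|\Delta_\zeta\eta\|$, with suprema over the disc
\cite[Theorem 3.9]{GT01}. This gives the bound on $d\eta$.
\end{proof}

\subsection{Uniqueness and Existence}

\begin{proof}[Proof of Theorem A]
\emph{Completeness.} By Lemma \ref{lem:decay}, any solution has
$a_j=(\frac14+o(1))|Q|^{1/3}$, and this is bounded away from zero near infinity.

\emph{Uniqueness.} Let $\eta$ be the difference of two solutions. By \eqref{key},
$\|\eta\|^2$ is subharmonic on $\C$. By Lemma \ref{lem:decay} it tends to $0$ at
infinity, so it vanishes.

\emph{Existence.} Let $D$ be an open disc containing the zeros of $q$. Take
$\hat u$ smooth on $\C$ and equal to $u^0$ outside $D$, so that $f$ in
\eqref{error} has compact support. We minimize
$$I(\eta)=\int_\C\Big(\tfrac12\|\nabla\eta\|^2+W+\langle f,\eta\rangle\Big)\,dx\,dy
\ \in\ (-\infty,\infty]$$
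over $H^1(\C,\R^2)$. Outside $D$, \eqref{roots} and $e^t-1-t\ge t^2/2$ for $t\ge0$
show that $W$ is at least a positive constant times $\|\eta\|^2$. The Poincar\'e
inequality on a larger disc bounds $\int_D\|\eta\|^2$ by a constant times
$\int_\C\|\nabla\eta\|^2+\int_{\C\setminus D}\|\eta\|^2$. Hence
$I(\eta)\ge c\|\eta\|_{H^1}^2-C\|\eta\|_{H^1}$ with $c>0$.

Since $I(0)=0$, a minimizing sequence is bounded. A subsequence converges weakly
and almost everywhere. By weak lower semicontinuity of the Dirichlet integral and
Fatou's lemma, its limit $\eta$ is a minimizer. Trudinger's inequality
\cite[Theorem 7.15]{GT01} implies that $e^{p\|\eta\|}$ is locally integrable for
every $p<\infty$. Compactly supported variations now show that $\eta$ solves
\eqref{error} weakly, with right side in every $L^p_{\mathrm{loc}}$. By elliptic
regularity $\eta$ is smooth, and $\hat u+\eta$ solves \eqref{Toda}.
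\end{proof}

\section{Asymptotic Parallel Transport}\label{sec:transport}

We now study the Toda frame $F:X\to\G$ in the coordinate $w$. We first diagonalize
the constant part of $F^{-1}dF$, and then show that the rescaled columns of $F$
converge.

\subsection{The Model Connection}

By \eqref{covariance}, in the coordinate $w$ the coefficient $q$ is a negative
constant, $u$ differs from $\eta=u-u^0$ by a constant, and
$a_j=\frac14e^{\alpha_j}$. The corner entries of $\Phi$ equal $-\sqrt{a_1/2}$.
So Lemma \ref{lem:decay} gives
\begin{equation}\label{ode}
F^{-1}dF=\tfrac12\big(P\,dw+\overline P\,d\bar w\big)+E,\qquad E=O(e^{-\delta r}),
\end{equation}
where $P\in\g_2$ is the value of $2\Phi$ at $\eta=0$. From the matrix of $\Phi$ we
see that $P$ kills the real vector $x_*=e_3+e_{-3}$ and permutes six vectors
cyclically:
\begin{equation}\label{cycle}
e_0\ \mapsto\ -ie_{-1}\ \mapsto\ -ie_{-2}\ \mapsto\ \tfrac{i}{\sqrt2}(e_3-e_{-3})
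\ \mapsto\ ie_2\ \mapsto\ ie_1\ \mapsto\ e_0 .
\end{equation}
Let $\omega=e^{i\pi/3}$. For $k\in\Z$, define
$$x_k=\frac16\sum_{j=0}^5\omega^{jk}P^je_0,\qquad\text{so that}\qquad
Px_k=\omega^{-k}x_k,\qquad e_0=x_0+\dots+x_5 .$$

\begin{lemma}[Model Hexagon]\label{lem:model}
The vectors $x_0,\dots,x_5,x_*$ form a real basis of $V$. For all $k$,
$$x_k\cdot x_k=x_k\cdot x_{k+1}=x_k\cdot x_{k+2}=0,\qquad
x_k\cdot x_{k+3}=\tfrac16,\qquad x_k\times x_{k+1}=0 .$$
\end{lemma}

\begin{proof}
These seven vectors are eigenvectors with distinct eigenvalues. Conjugation fixes
$e_0$ and reverses the cycle \eqref{cycle}, so each $x_k$ is real. Since $P$ is
skew, $(\omega^{-j}+\omega^{-k})\,x_j\cdot x_k=0$. Thus $x_j\cdot x_k=0$ unless
$j\equiv k+3\pmod6$, and then $x_k\cdot x_{k+3}=x_k\cdot e_0=\frac16$. Since $P$ is
a derivation, it multiplies $x_k\times x_{k+1}$ by $\omega^{-k}+\omega^{-k-1}$.
This number has modulus $\sqrt3$, so it is not an eigenvalue of $P$.
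\end{proof}

\subsection{Limits of the Columns}

Give $V$ the Euclidean norm $|\cdot|$ in which this basis is orthonormal, and use
the operator norm for endomorphisms. Put $c_k=\cos(\theta-\theta_k)$ and
$\mu=\max_kc_k$, and define on $X$
$$\ell_k=\re(\omega^{-k}w)=c_kr+o(r),\qquad g_k=e^{-\ell_k}Fx_k .$$
Note that $\ell_{k+3}=-\ell_k$. In the basis of Lemma \ref{lem:model}, equation
\eqref{ode} becomes $dF=F(d\Lambda+E)$, where
$\Lambda=\diag(\ell_0,\dots,\ell_5,0)$. Consequently
\begin{equation}\label{columns}
\nu=\sum_{k\bmod6}e^{\ell_k}g_k,\qquad dg_k=e^{-\ell_k}FEx_k .
\end{equation}

\begin{lemma}[Convergence on Sectors]\label{lem:limit}
For every $k\in\Z$,
\begin{equation}\label{dg}
|dg_k|\le\exp\big((\mu-c_k-\delta)r+o(r)\big).
\end{equation}
Moreover, there is $v_k\in V$ such that $g_k\to v_k$ as $r\to\infty$, uniformly on
the closed sector $S_k=\{|\theta-\theta_k|\le\pi/2\}$.
\end{lemma}

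\begin{proof}
By \eqref{w}, $\partial_r\ell_k=c_k+o(1)$. Hence
$|\partial_r\Lambda+E(\partial_r)|=\mu+o(1)$. Gronwall's inequality along radial
lines gives $|F|\le e^{\mu r+o(r)}$, and \eqref{dg} follows from \eqref{columns}.

On $S_k$, put $t=|\theta-\theta_k|$. If $t\le\pi/6$, then $\mu-c_k=0$. If
$\pi/6\le t\le\pi/2$, then
$$\mu-c_k=\cos(t-\pi/3)-\cos t=\sin(t-\pi/6)\le\sqrt3/2<\delta .$$
So $dg_k$ decays exponentially in $r$, uniformly on $S_k$. Therefore $g_k$
converges along the line $\theta=\theta_k$. Its oscillation on the arc of radius
$r$ in $S_k$ tends to $0$, because that arc has length $\pi r$.
\end{proof}

The function $g_k$ depends only on $k$ modulo $6$. The sectors $S_k$ and $S_{k+6}$
are disjoint in $X$, however, so $v_k$ and $v_{k+6}$ need not agree.

\section{From Sextic Differentials to Annihilator Polygons}\label{sec:polygon}

It remains to read off the polygon from the vectors $v_k$. We treat the vertices,
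then the edges, and then the $q$-rays.

\subsection{Vertices and Edges}

\begin{lemma}[Vertices]\label{lem:vertices}
For all $k\in\Z$,
\begin{equation}\label{table}
v_k\cdot v_k=v_k\cdot v_{k+1}=v_k\cdot v_{k+2}=0,\qquad
v_k\cdot v_{k+3}=\tfrac16,\qquad v_k\times v_{k+1}=0 .
\end{equation}
Consequently $v_k$ is a nonzero null vector, and $(v_{k-1},v_k,v_{k+1})$ is a basis
of $\Ann(v_k)$.
\end{lemma}

\begin{proof}
The frame $F$ preserves both products, and $\ell_k+\ell_{k+3}=0$. So the $g_k$
satisfy the relations of Lemma \ref{lem:model} at every point of $X$. The line
$\theta=\theta_k+\pi/2$ lies in $S_k\cap S_{k+1}\cap S_{k+2}\cap S_{k+3}$. Letting
$r\to\infty$ along it gives \eqref{table}.

Given a linear relation among $v_{k-1},v_k,v_{k+1}$, take its dot product with
$v_{k+2}$, then $v_{k+3}$, then $v_{k+4}$. By \eqref{table}, its three coefficients
vanish in turn. So these vectors are independent. They lie in $\Ann(v_k)$ by
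\eqref{table}, and they span it by Lemma \ref{lem:ann}.
\end{proof}

Put $p_k=[v_k]$. By Lemma \ref{lem:vertices}, the set
$L_k=\{[(1-t)v_k+tv_{k+1}]:0\le t\le1\}$ is a projective segment in $\Ein$ joining
$p_k$ to $p_{k+1}\ne p_k$.

\begin{lemma}[Edges]\label{lem:edges}
Uniformly on the sector $\theta_k\le\theta\le\theta_{k+1}$,
\begin{equation}\label{edge}
\frac{\nu}{e^{\ell_k}+e^{\ell_{k+1}}}
=\frac{e^{\ell_k}v_k+e^{\ell_{k+1}}v_{k+1}}{e^{\ell_k}+e^{\ell_{k+1}}}+o(1).
\end{equation}
\end{lemma}

\begin{proof}
This sector lies in $S_k\cap S_{k+1}$, so $g_k\to v_k$ and $g_{k+1}\to v_{k+1}$ on
it. Each of the other four indices $j$ in \eqref{columns} has $c_j\le\frac12$
there. As $\mu-\delta\le\frac1{10}$, the bound \eqref{dg} gives
$|dg_j|\le e^{(1/2-c_j)r}$ for large $r$. The exponent is nonnegative, so radial
integration gives $g_j=O(re^{(1/2-c_j)r})$. Thus
$|e^{\ell_j}g_j|\le e^{r/2+o(r)}$. These terms are negligible, because
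$e^{\ell_k}+e^{\ell_{k+1}}\ge e^{\sqrt3r/2+o(r)}$.
\end{proof}

The main term in \eqref{edge} is a convex combination of two independent vectors,
so it stays away from $0$. We may therefore ignore the error when taking projective
limits.

\subsection{The Boundary $\partial_\infty\nu_q$}

\begin{lemma}[Rays]\label{lem:rays}
Every $q$-ray has a tail that lifts to a path $\gamma(s)$ in $X$ with $r\to\infty$
and
\begin{equation}\label{ray}
w(\gamma(s))=w_0+se^{i\beta},\qquad\theta(\gamma(s))\to\beta,
\end{equation}
for some $w_0\in\C$ and $\beta\in\R$. Every pair $(w_0,\beta)$ occurs.
\end{lemma}

\begin{proof}
The metric $|Q|^{1/3}|dz|^2$ on $\C$ is complete and flat, with cone angles greater
than $2\pi$ at the zeros. So it is locally CAT(0). In a complete, simply connected,
locally CAT(0) length space, local geodesics minimize length
\cite[II.4.1, II.1.4]{BrH99}. Hence a $q$-ray eventually leaves every compact set,
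and a tail of it lifts to $X$. Parametrized by arc length, this lift has
$w=w_0+se^{i\beta}$. By \eqref{w}, $d\zeta/ds\to e^{i\beta}$, so
$\zeta/s\to e^{i\beta}$. By continuity, $\theta$ converges to a number congruent to
$\beta$ modulo $2\pi$, which we take as $\beta$.

Conversely, fix $(w_0,\beta)$. For large $s$, consider the $\zeta$-disc in $X$ of
radius $s/2$ centered at $(r,\theta)=(s,\beta)$. On this disc,
$$w-w_0-se^{i\beta}=(\zeta-se^{i\beta})+o(s).$$
By Rouch\'e's theorem the left side has exactly one zero $\gamma(s)$ in the disc,
and $\zeta(\gamma(s))=se^{i\beta}+o(s)$. By this uniqueness and the inverse
function theorem, $\gamma$ is smooth. It satisfies \eqref{ray} and projects to a
$q$-ray.
\end{proof}

\begin{proof}[Proof of Theorem B]
Along the line $\theta=\theta_k$ we have $\ell_k-\ell_{k+1}\to\infty$, so
$\nu/|\nu|\to v_k/|v_k|$ by \eqref{edge}. The lines $\theta=\theta_k$ and
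$\theta=\theta_{k+N}$ have the same image in $\C$. Hence $v_{k+N}$ is a positive
multiple of $v_k$, and so $p_{k+N}=p_k$ and $L_{k+N}=L_k$. By Lemma
\ref{lem:vertices},
$$\Pi=L_0\cup\dots\cup L_{N-1}$$
is an annihilator polygon with $N=\deg q+6$ vertices.

Every point near infinity has a lift with $0\le\theta\le\theta_N$. So \eqref{edge}
shows that all accumulation points of $[\nu(z)]$ as $z\to\infty$ lie on $\Pi$.

Now take a $q$-ray, written as in \eqref{ray}. There are two cases.
\begin{itemize}
\item If $|\beta-\theta_k|<\pi/6$ for some $k$, then
$\ell_k-\ell_{k\pm1}\to\infty$ along the ray. Applying \eqref{edge} on the two
sectors adjacent to $\theta_k$ gives $[\nu]\to p_k$.
\item If $\beta=\theta_k+\pi/6$ for some $k$, then
$\ell_{k+1}-\ell_k=\im(e^{-i\beta}w)$. Along the ray this is the constant
$y=\im(e^{-i\beta}w_0)$. So \eqref{edge} gives $[\nu]\to[v_k+e^yv_{k+1}]$.
\end{itemize}
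Thus $[\nu]$ converges along every $q$-ray. By Lemma \ref{lem:rays}, all $k\in\Z$
and $y\in\R$ occur. The limits are therefore exactly the vertices and the interior
points of the edges, and $\partial_\infty\nu_q=\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem B$'$]
The cases $j=0,1,3$ are immediate from Lemma \ref{lem:vertices}. For $j=2$ we have
$v_k\cdot v_{k+2}=0$. The space $\Ann(v_k)$ is totally isotropic and contains
$v_{k-1}$, while $v_{k-1}\cdot v_{k+2}\ne0$. Hence $v_k\times v_{k+2}\ne0$.
Finally, $\times$ vanishes on the span of $v_k$ and $v_{k+1}$. So
$L_k\subset\mathbb P\Ann(x)$ for each $[x]\in L_k$, and $L_k$ is tangent to
$\mathscr D$.
\end{proof}

\section{Future Directions}

Like the original proof, this one relates only vertices that are close in the
cyclic order. Evans's definition of a polygon allows distant vertices to coincide,
and we have not excluded this. Evans conjectures that $\partial_\infty\nu_q$ is
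generic, and that $q\mapsto\partial_\infty\nu_q$ induces a homeomorphism onto its
image in the moduli space of marked polygons. In our notation, genericity means
that $v_j\cdot v_k\ne0$ whenever $j$ and $k$ are at cyclic distance at least $3$
modulo $N$. Lemma \ref{lem:vertices} gives the case of distance $3$. We do not
address the rest of the conjecture.

\end{document}
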